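\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\diag}{diag}

\title{Derived series of three-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finitely generated three-manifold group. We show that $G$ has a finite-index subgroup whose third derived subgroup is free. This yields a short proof of the theorem of Kielak and Linton that all three-manifold groups belong to Linnell's class $\mathcal C$. The proof needs virtual fibring only for hyperbolic manifolds.
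\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Kielak and Linton on three-manifold groups. The theorem concerns Linnell's class $\mathcal C$: the smallest class that contains the free groups, is closed under directed unions, and contains $G$ whenever it contains a normal subgroup $N$ with $G/N$ elementary amenable. Our three-manifolds are connected, but need not be compact or orientable.

\begin{theorem}[{\cite[Theorem 1.4]{KL}}]
\label{main}
The fundamental group of every three-manifold belongs to $\mathcal C$.
\end{theorem}

By a theorem of Linnell \cite{Lin}, this has the following consequence for group rings.

\begin{corollary}[{\cite[Corollary 1.5]{KL}}]
\label{atiyah}
A three-manifold group $G$ whose finite subgroups have bounded order satisfies the Strong Atiyah Conjecture over $\C$. If $G$ is torsion-free, then $\C G$ is a domain.
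\end{corollary}

The proof in \cite{KL} has three parts. Closed aspherical manifolds are covered by a theorem of Friedl--L\"uck \cite{FL}. Manifolds with boundary are treated by a drilled double, followed by virtual fibring for hyperbolic manifolds \cite{Ag08,Wise}, graph manifolds \cite{WY} and mixed manifolds \cite{PW}. Finally, a transfinite induction shows that $\mathcal C$ is closed under free products.

Of these ingredients we keep only the work of Agol and Wise on hyperbolic manifolds. Some such input is unavoidable, since Theorem~\ref{main} implies that closed hyperbolic three-manifolds have positive virtual first Betti number \cite[Section 3]{KL}. Besides the standard decomposition theorems, we use two older results that are independent of cube complexes: Thurston's Dehn Filling Theorem, and the theorem of Wilton--Zalesskii on extending finite covers of JSJ pieces. What we prove is stronger than Theorem~\ref{main}.

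\begin{theorem}
\label{derived}
Every finitely generated three-manifold group has a finite-index subgroup $K$ whose third derived subgroup $K'''$ is free.
\end{theorem}

The key step is to map the JSJ pieces to a metabelian group of matrices instead of to $\Z$. To fibre a manifold, one must find cohomology classes on its pieces that agree exactly on the tori. We only need homomorphisms that have the same kernels on the tori, because conjugation by a diagonal matrix corrects the scale. Almost any choice of kernels can be realised in a finite cover, and two different choices give a metabelian quotient into which all the tori inject. Graph manifolds and mixed manifolds are thus handled together.

The rescaling is modelled on Kropholler's theorem that generalised Baumslag--Solitar groups have free second derived subgroup \cite{Kro}, and the use of Heisenberg quotients for circle bundles is classical. The closest recent work is that of Sun \cite{Sun}, who also finds finite series ending in a free group inside finitely generated three-manifold groups, with applications to poly-freeness and bounded cohomology. His argument uses the virtual fibring of mixed manifolds, together with a separate construction of covers for the closed graph manifolds that do not virtually fibre.

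\section{Free derived subgroups}

We begin with the one property of free products that we need.

\begin{lemma}
\label{kurosh}
Let $N$ be a normal subgroup of $*_{i\in I}G_i$, and let $r_i$ be the natural retraction onto $G_i$. If every $N\cap G_i$ is free, and in particular if every $r_i(N)$ is free, then $N$ is free.
\end{lemma}

\begin{proof}
By the Kurosh Subgroup Theorem, $N$ is a free product of a free group and conjugates of the groups $N\cap G_i\leqslant r_i(N)$.
\end{proof}

A compact orientable three-manifold is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. A \emph{slope} on a torus $T$ is a maximal cyclic subgroup of $\pi_1(T)$. It lifts to a finite cover $\widehat T$ by intersection with $\pi_1(\widehat T)$. Distinct slopes intersect trivially. We shall quote the following results.

\begin{theorem}
\label{inputs}
\leavevmode
\begin{enumerate}
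\item \textup{(Agol, Wise \cite{Ag08,Ag13,Wise})} Every hyperbolic three-manifold has a finite cover that fibres over the circle.
\item \textup{(Agol \cite{Ag08,Ag13})} If $W$ is closed hyperbolic and $1\neq c\in\pi_1(W)$, then some power of $c$ lies in a finite-index subgroup $R$ and is non-zero in $H_1(R;\Q)$.
\item \textup{(Thurston; see \cite[Chapter 15]{Mar})} Let $V$ be hyperbolic with non-empty boundary. After excluding finitely many slopes on each boundary torus, every Dehn filling of all the tori is a closed hyperbolic manifold in which the cores of the added solid tori have infinite order.
\item \textup{(Wilton--Zalesskii \cite[Theorem A]{WZ})} Let $V$ be a JSJ piece of a closed orientable irreducible three-manifold $M$. Every finite-index subgroup of $\pi_1(V)$ contains $N\cap\pi_1(V)$ for some finite-index normal subgroup $N$ of $\pi_1(M)$.
\end{enumerate}
\end{theorem}

Item (2) comes from the virtual RFRS property, which also underlies (1). This property provides finite-index subgroups $R_0\geqslant R_1\geqslant\cdots$ with trivial intersection such that $R_{j+1}$ contains the kernel of $R_j\to H_1(R_j;\Q)$. Choose a non-trivial power of $c$ in $R_0$, and let $R$ be the last $R_j$ containing it.

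Next we record a standard form of Geometrisation; see \cite[Chapter 1]{AFW} for background.

\begin{proposition}
\label{facts}
Every closed orientable prime three-manifold $M$ has a finite cover that is either
\begin{enumerate}
\item[(a)] a surface bundle over the circle or a circle bundle over a surface, the surface being orientable; or
\item[(b)] irreducible with non-trivial JSJ decomposition, each piece being hyperbolic or Seifert fibred over an orbifold of negative Euler characteristic.
\end{enumerate}
\end{proposition}

\begin{proof}
Torus bundles, closed Seifert fibred spaces (including $S^2\times S^1$) and, by Theorem~\ref{inputs}(1), closed hyperbolic manifolds have covers as in (a). For any other $M$, Geometrisation gives (b), except that some pieces may be twisted interval bundles over the Klein bottle. In that case pass to the double cover dual to the union of these Klein bottles. The twisted bundles become copies of $T^2\times I$, and every other piece lifts to two copies of itself. If there are no other pieces, the cover is a torus bundle. Otherwise, collapsing the copies of $T^2\times I$ gives its JSJ decomposition, which is as in (b); see \cite[Section 2]{WZ}.
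\end{proof}

Consider the group
\[
B=\left\{\begin{pmatrix}\lambda&x&z\\0&1&y\\0&0&1\end{pmatrix}:\ \lambda\in\Q^\times,\ x,y,z\in\Q\right\}.
\]
It is metabelian, because $(\lambda,y)$ defines a homomorphism to $\Q^\times\times\Q$ with abelian kernel. Write $e_{ij}(q)$ for the elementary matrices, so that $[e_{12}(q),e_{23}(1)]=e_{13}(q)$. The subgroup $Z=e_{13}(\Q)\cong\Q$ is normal, and conjugation by the matrix above multiplies it by $\lambda$.

Let $V$ be a piece as in (b), let $\sigma$ be a choice of slope on each of its boundary tori, and let $\widehat V$ be a finite cover of $V$. Call a homomorphism $\pi_1(\widehat V)\to B$ \emph{adapted to $\sigma$} if it maps the group of every boundary torus of $\widehat V$ into $Z$, with kernel exactly the lifted slope. As $Z$ is normal, base points play no role. Adapted homomorphisms remain adapted after conjugation in $B$, and after restriction to a further finite cover.

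\begin{lemma}
\label{pieces}
Let $V$ be a piece as in \textup{(b)}. After excluding finitely many slopes on each boundary torus, for every choice $\sigma$ there is a finite cover $\widehat V$ such that $\pi_1(\widehat V)$ has free commutator subgroup and admits a homomorphism adapted to $\sigma$.
\end{lemma}

\begin{proof}
Suppose that $V$ is Seifert fibred, and exclude the slopes of the fibre. There is a finite cover $\widehat V=\Sigma\times S^1$ in which $\Sigma$ is an orientable surface of genus $g\geqslant1$ with non-empty boundary, and $S^1$ is the fibre. Its group is
\[
\Big\langle a_1,b_1,\dots,a_g,b_g,d_1,\dots,d_m\ \Big|\ \prod_i[a_i,b_i]=d_1\cdots d_m\Big\rangle\times\langle f\rangle,
\]
whose commutator subgroup is free. The lifted slope on the $j$th boundary torus $\langle d_j,f\rangle$ is generated by $d_j^{p_j}f^{q_j}$ with $p_j\neq0$. Put $t_j=-q_j/p_j$ and send
\[
f\mapsto e_{13}(1),\quad d_j\mapsto e_{13}(t_j),\quad a_1\mapsto e_{12}(t_1+\dots+t_m),\quad b_1\mapsto e_{23}(1),
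\]
and the other generators to the identity. The relations hold, and the resulting homomorphism is adapted to $\sigma$.

Now suppose that $V$ is hyperbolic, and exclude the slopes given by Theorem~\ref{inputs}(3). Let $W$ be the filling along $\sigma$, with cores $c_1,\dots,c_k$. In $\pi_1(W)$, the group of the $i$th boundary torus maps onto the infinite cyclic group $\langle c_i\rangle$, with kernel the chosen slope. Apply Theorem~\ref{inputs}(2) to each $c_i$, and let $L$ be a finite-index normal subgroup of $\pi_1(W)$ inside all the resulting subgroups. A generator of $L\cap\langle c_i\rangle$ is then non-zero in $H_1(L;\Q)$, and by normality so are all its $\pi_1(W)$-conjugates. These elements represent finitely many homology classes, so some homomorphism $L\to\Q\cong Z$ is non-zero on all of them. Its pull-back to the preimage of $L$ in $\pi_1(V)$ is adapted to $\sigma$. By Theorem~\ref{inputs}(1), a further finite cover fibres over the circle. The fibre has boundary, so its group is free, and this group contains the commutator subgroup.
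\end{proof}

We can now glue the pieces together.

\begin{proposition}
\label{gluing}
If $M$ is as in \textup{(b)}, then $\pi_1(M)$ has a finite-index subgroup $G$ with $G'''$ free.
\end{proposition}

\begin{proof}
On each JSJ torus choose two distinct slopes that are not excluded by Lemma~\ref{pieces} on either side. This gives two systems of slopes, $\sigma_1$ and $\sigma_2$. Each piece $V$ has a finite cover $\widehat V$ that satisfies the lemma for both systems. By Theorem~\ref{inputs}(4), there is a finite regular cover of $M$ in which every component of the preimage of every $V$ covers $\widehat V$. Let $G$ be its fundamental group. The lifted tori split $G$ as a finite graph of groups. Each vertex group $G_v$ has free commutator subgroup, and has a homomorphism to $B$ adapted to each system.

Fix one system, with homomorphisms $\rho_v\colon G_v\to B$. The two ends of an edge $e$ give two homomorphisms $G_e\to Z\cong\Q$. Both have the lifted slope as kernel, and the quotient of $G_e$ by this slope is infinite cyclic. They therefore differ by a factor $\lambda\in\Q^\times$, that is, by conjugation by $\diag(\lambda,1,1)$. Working outwards along a maximal tree, conjugate the $\rho_v$ so that they agree on the edge groups of the tree. For each remaining edge, send the stable letter to the diagonal matrix that conjugates one end to the other. This defines a homomorphism $G\to B$.

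Since $B$ is metabelian, $G''\cap G_e$ lies in the lifted slope. This holds for both $\sigma_1$ and $\sigma_2$, so $G''\cap G_e=1$ for every $e$. Thus $G''$ acts on the Bass--Serre tree with trivial edge stabilisers, and so it is a free product of a free group and subgroups of conjugates of the $G_v$. The retraction onto any factor sends $G'''$ onto the commutator subgroup of that factor, which is free. Hence $G'''$ is free by Lemma~\ref{kurosh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{derived}]
The conclusion passes to subgroups and to finite-index overgroups, so we may assume that the manifold is orientable. By Scott's Compact Core Theorem \cite{Sco}, we may assume that it is compact. A compact manifold with boundary is a retract of its double, so we may assume that it is closed. Its group is then $G_1*\dots*G_n$, where the $G_i$ are the groups of its prime summands.

Each $G_i$ has a finite-index normal subgroup $K_i$ with $K_i'''$ free. In case (b) of Proposition~\ref{facts}, this follows from Proposition~\ref{gluing}. In case (a), let $H$ be the group of the bundle and $S$ that of the surface. The group $S'$ is free, being trivial or the group of a non-compact surface. For a surface bundle, $H'\leqslant S$. For a circle bundle, $H'$ lies in the preimage of $S'$, which is the direct product of $S'$ and a cyclic group. In both cases $H''$ is already free.

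The subgroup $K=\bigcap_i r_i^{-1}(K_i)$ of $G_1*\dots*G_n$ is normal and of finite index, and $r_i(K''')\leqslant K_i'''$ for every $i$. So $K'''$ is free by Lemma~\ref{kurosh}.
\end{proof}

\section{Linnell's class $\mathcal C$}

The remaining two statements of the introduction follow at once.

\begin{proof}[Proof of Theorem~\ref{main}]
A three-manifold group is the directed union of its finitely generated subgroups $H$, each of which is the group of a covering space. By Theorem~\ref{derived}, $H$ has a finite-index subgroup $K$, which we may take to be normal, with $K'''$ free. Then $K'''$ is normal in $H$, and $H/K'''$ is virtually soluble, hence elementary amenable. So every $H$ belongs to $\mathcal C$, and so does their union.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{atiyah}]
The Strong Atiyah Conjecture over $\C$ holds for every group in $\mathcal C$ whose finite subgroups have bounded order \cite[Theorem 1.5]{Lin}. For a torsion-free group it excludes zero-divisors in the complex group ring \cite[Lemma 10.15]{Lu}.
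\end{proof}

The bound on torsion is automatic when $G$ is finitely generated. Indeed, a subgroup of index at most two then embeds in $G_1*\dots*G_n$ as above, and each $G_i$ is finite or torsion-free.

\subsection{Low dimensional groups}

Kielak and Linton obtain Theorem~\ref{main} by way of the statement below. We did not need it, but its proof can also be shortened. Here, and only here, we use as they do that every compact orientable irreducible three-manifold with non-empty toroidal boundary virtually fibres \cite{Ag08,Wise,WY,PW}. The construction is a variant of their drilled double that requires no check of irreducibility.

\begin{theorem}[{\cite[Theorem 1.1]{KL}}]
A finitely generated three-manifold group $G$ with $\cd_\Q(G)<3$ is virtually free-by-cyclic.
\end{theorem}

\begin{proof}
We may assume that the manifold is orientable. Write $G=G_1*\dots*G_n$ with freely indecomposable factors. It suffices to find finite-index normal subgroups $K_i$ of $G_i$ and maps $K_i\to\Z$ with free kernels. For then $K=\bigcap_i r_i^{-1}(K_i)$ is a free product of a free group and conjugates of the $K_i$, and these maps combine to a map $K\to\Z$ whose kernel is free by Lemma~\ref{kurosh}.

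So let $G_i$ be neither finite nor cyclic. By \cite{Sco}, it is the group of a compact orientable $X$, whose boundary spheres we cap off. If $X$ were closed, then by the Prime Decomposition and Sphere Theorems $G_i$ would be the group of a closed orientable aspherical three-manifold, contradicting $\cd_\Q(G)<3$. Hence $\partial X$ has positive genus. By duality, $H_1(\partial X;\Q)\to H_1(X;\Q)$ is non-zero, so some simple closed curve $c\subset\partial X$ is non-trivial in $G_i$.

Let $Y$ be the double of $X$ along the complement in $\partial X$ of an open annulus around $c$. Then $Y$ retracts onto $X$, and $\partial Y$ is a torus. Write $Y=Y_0\,\#\,Y_1$, where $Y_0$ is the prime summand containing $\partial Y$. By the Kurosh Subgroup Theorem, $G_i$ is conjugate into $\pi_1(Y_0)$ or $\pi_1(Y_1)$. The first holds, since $c$ is non-trivial and homotopic into $\partial Y$. Finally, $Y_0$ is irreducible with torus boundary, so it virtually fibres, and the fibre has free fundamental group.
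\end{proof}

\end{document}
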